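\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}

\title[The remainder in the trace of stable processes]{The remainder in the trace formula for symmetric stable processes on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The remainder in the two-term asymptotics of the trace of the killed symmetric $\alpha$-stable semigroup, $0<\alpha<2$, is bounded on every bounded Lipschitz domain by the mean square oscillation of the unit normal. The resulting exponents are optimal in every dimension, and a third term exists as soon as the normal is in $H^{1/2}$. Conversely, the decay of the remainder determines the regularity of the normal for small exponents, and for all exponents up to $1/2$ in the plane. In dimensions three and higher the unrestricted converse is false.
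\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Fix $d\ge2$ and $0<\alpha<2$. Let $X_t$ be the L\'evy process in $\R^d$ with $E^0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$, and let $p_t$ be the density of its increments. Killing the process at the exit time $\tau_D$ from an open set $D$ gives the kernel $p_D(t,x,y)=p_t(y-x)-r_D(t,x,y)$, where
\[
r_D(t,x,y)=E^x\big(\tau_D<t;\ p_{t-\tau_D}(y-X_{\tau_D})\big).
\]
If $D$ is bounded and $\lambda_n$ are the Dirichlet eigenvalues of $(-\Delta)^{\alpha/2}$ in $D$, the trace is
\[
Z_D(t)=\int_Dp_D(t,x,x)\,dx=\sum_ne^{-\lambda_nt}.
\]
Throughout the paper $h=t^{1/\alpha}$. Blumenthal and Getoor \cite{BG1} showed that $h^dZ_D(t)\to C_1|D|$ as $t\to0$, where $C_1=p_1(0)$. Let $\sigma$ be surface measure, and put
\begin{gather*}
R_D(t)=h^dZ_D(t)-C_1|D|+C_2\,\sigma(\partial D)\,h,\\
C_2=\int_0^\infty r_{\{x_1>0\}}(1,qe_1,qe_1)\,dq.
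\end{gather*}

Ba\~nuelos and Kulczycki \cite{BK} proved that $R_D(t)=O(h^2)$ for $C^{1,1}$ domains. Ba\~nuelos, Kulczycki and Siudeja \cite{BKS} proved that
\begin{equation}\label{bks}
R_D(t)=o(h)
\end{equation}
for all bounded Lipschitz domains. These are the stable counterparts of theorems of van den Berg \cite{vdB} and Brown \cite{Br}, and they have been extended to other L\'evy processes in \cite{PS,BS,A}. For $C^{1,s}$ domains, the estimates of Frank and Geisinger \cite{FG} on eigenvalue sums give $R_D(t)=O(h^{1+\epsilon})$ with an exponent $\epsilon<s/(s+2)$. For the Laplacian, Frank and Larson \cite{FL} showed that no single rate is valid for all Lipschitz domains, and on smooth domains the third term is a multiple of the total mean curvature \cite{MS}.

Our purpose is to find the geometric quantity that governs the rate in \eqref{bks}. Let $\nu$ be the outer unit normal and
\[
\omega(r)=\frac1{r^{d-1}}\iint_{x,y\in\partial D,\ |x-y|<r}|\nu(x)-\nu(y)|^2\,d\sigma(x)\,d\sigma(y).
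\]
On every bounded Lipschitz domain $\omega(r)\to0$ as $r\to0$. The integral $\int_0^1\omega(r)r^{-2}dr$ is finite exactly when $\nu\in H^{1/2}(\partial D)$. Let $b$ be the stable bridge from $0$ to $0$ in time $1$, let $A$ be the area of the convex hull of its projection on the $(x_1,x_2)$-plane, and put
\[
C_3=\frac{C_1}{2\pi}\,E[A]\in(0,\infty).
\]

\begin{theorem}\label{main}
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $0<\alpha<2$. There is $C=C(D,\alpha)$ such that the following hold for all small $t$.

\textup{(i)} We have
\[
|R_D(t)|\le Ch^2\int_h^1\frac{\omega(r)}{r^2}\,dr.
\]

\textup{(ii)} If $\nu\in H^{1/2}(\partial D)$, then
\[
|R_D(t)-C_3M(D)h^2|\le Ch^2\int_0^1\frac{\omega(r)}{r^2}\Big(1\wedge\frac hr\Big)^{d+2\alpha-2}dr=o(h^2).
\]
Here $M(D)$ is the total mean curvature, defined in Lemma \ref{geom}. For $C^{1,1}$ domains it is the integral over $\partial D$ of the sum of the principal curvatures.
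\end{theorem}

Part (i) contains \eqref{bks}, since $\omega(r)\to0$. For $0<s<1/2$ it shows that
\begin{equation}\label{G}
\omega(r)=O(r^{2s})
\end{equation}
implies
\begin{equation}\label{P}
R_D(t)=O(h^{1+2s}).
\end{equation}
Every $C^{1,s}$ domain satisfies \eqref{G}, so the exponent $s/(s+2)$ improves to $2s$. By part (ii), every $C^{1,s}$ domain with $s>1/2$ has a three-term expansion. In particular, the order $h^2$ of \cite{BK} needs only half a derivative of the normal, in the $L^2$ sense.

The next two theorems show that the exponent is optimal and describe when \eqref{P} implies \eqref{G}.

\begin{theorem}\label{conv}
Let $d\ge2$ and $0<\alpha<2$.

\textup{(a)} For every bounded Lipschitz domain there is $s_0>0$ such that \eqref{G} and \eqref{P} are equivalent for $0<s<s_0$.

\textup{(b)} For every $0<s<1/2$ there is a bounded $C^{1,s}$ domain with
\[
\limsup_{t\to0}h^{-1-2s}R_D(t)>0.
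\]

\textup{(c)} If $d\ge3$, there are $s\in(0,1/2)$ and a bounded Lipschitz domain that satisfies \eqref{P} but not \eqref{G}.
\end{theorem}

By (a), the error in \eqref{bks} improves by a power if and only if $\nu\in H^s(\partial D)$ for some $s>0$. In the plane the cancellation behind (c) cannot occur. We write $\chi$ for the Euler characteristic.

\begin{theorem}\label{plane}
Let $D\subset\R^2$ be a bounded Lipschitz domain, let $0<\alpha<2$, and put $\Omega(h)=h^{2+2\alpha}\int_h^1\omega(r)r^{-2-2\alpha}dr$. There are $c,C>0$ such that for all small $t$,
\[
c\,\Omega(h)-Ch^{2+2\alpha}\le R_D(t)-2\pi C_3\chi(D)h^2\le C\,\Omega(h).
\]
Consequently \eqref{G} and \eqref{P} are equivalent for $0<s\le1/2$, and $R_D(t)=2\pi C_3\chi(D)h^2+o(h^2)$ if and only if $\omega(r)=o(r)$.
\end{theorem}

The proof in \cite{BKS} compares $D$ with a half-space at each point. The pointwise error is not quadratic in the tilt of the boundary, so we integrate first. We write the trace as the mean volume of the set of translations that put a stable loop inside $D$, and we test each loop at a single extreme point. The volume of the loops for which this test gives the wrong answer turns out to be quadratic.

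The use of loops goes back to Kac \cite{Kac}, and their convex hulls were related to the Brownian trace by Goldman \cite{Go}. First order formulas for dilation volumes are in \cite{KR}. The cyclic shift argument in Proposition \ref{two} is the classical one of Sparre Andersen and Spitzer \cite{Sp}. For Schr\"odinger operators, Smith and Zworski \cite{SZ} showed that heat trace asymptotics detect the Sobolev regularity of the potential.

We do not know whether \eqref{P} implies \eqref{G} for all $s<1/2$ when $d\ge3$ and the boundary is $C^1$.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may depend on $d$, $\alpha$ and $D$. We write $\asymp$ for two-sided bounds with such constants. Balls $B(x,r)$ are open.

We use the estimate \cite{BG2}
\begin{equation}\label{pt}
p_t(x)\asymp t^{-d/\alpha}\wedge t|x|^{-d-\alpha}.
\end{equation}
Let $\B^t_{x,y}$ be the law of the bridge from $x$ to $y$ in time $t$, multiplied by $p_t(y-x)$. The paths that leave $D$ have mass $r_D(t,x,y)$. By \eqref{pt} and L\'evy's maximal inequality, $P^x(\tau_{B(x,S)}<t)\le CtS^{-\alpha}$. The formula for $r_{B(x,S)}$ therefore gives
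\begin{equation}\label{tail}
\B^t_{x,y}\big(\sup_s|X_s-x|>S\big)\le Ct^2S^{-d-2\alpha}\qquad\text{if }|y-x|\le S/2.
\end{equation}
In particular $\|b\|=\sup_s|b_s|$ satisfies $P(\|b\|>S)\le CS^{-d-2\alpha}$.

Let $K$ be the closure of the range of $b$. By scaling, for a bounded Lipschitz domain,
\begin{equation}\label{loop}
h^dZ_D(t)=C_1\,E\,|\{x:\ x+hK\subset D\}|.
\end{equation}
It does not matter here whether one uses $D$ or $\overline D$, or $K$ or the range. Indeed, if $x+hK\subset\overline D$ touches $\partial D$, the exterior cone condition shows that $x$ is not a density point of $\{x:x+hK\subset\overline D\}$.

A linear functional in almost any direction has a unique maximizer on a given compact set. The law of $K$ is invariant under orthogonal maps, so there is almost surely a unique $Y\in K$ with largest first coordinate. A planar convex body with support function $k$ has area $\frac12\int_0^{2\pi}(k^2-k'^2)$. Hence, for every event $\mathcal E$ invariant under orthogonal maps,
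\begin{equation}\label{const}
C_2=C_1E[Y_1],\qquad E[Y_1^2-Y_2^2;\mathcal E]=\pi^{-1}E[A;\mathcal E].
\end{equation}

\begin{lemma}\label{step}
Let $1\le k\le3$ and $z_0,\dots,z_{k+1}\in\R^d$. The paths that visit $B(z_1,1),\dots,B(z_k,1)$ in this order have $\B^1_{z_0,z_{k+1}}$-measure at most $C\prod_{j=0}^kp_1(z_{j+1}-z_j)$.
\end{lemma}

\begin{proof}
By \eqref{pt}, $p_s(x+y)\le Cp_1(x)$ for $1/4\le s\le2$ and $|y|\le3$. Let $|x-z|\le1$. By the strong Markov property, the process started at $x$ enters $B(\tilde z,1)$ by time $1$ with probability at most
\[
CP^x(|X_2-\tilde z|\le2)\le Cp_1(\tilde z-z).
\]

The visits may be taken at distinct continuity times. One of the four intervals $(i/4,(i+1)/4)$ contains none of these times. Suppose that $l$ of them precede it. Under $\B^1_{z_0,z_{k+1}}$, the path before this interval and the reversed path after it are independent copies of $X$, started at $z_0$ and $z_{k+1}$ and weighted by $p_{1/4}$ of the difference of their endpoints.

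Stop the first copy at its successive entrances to the first $l$ balls. Stop the second at its successive entrances to the other balls, in reverse order. Given the stopped paths, the expected weight is $p_s$ of the difference of the stopped positions, for some $s\in[1/4,1]$. This is at most $Cp_1(z_{l+1}-z_l)$. The entrances give the remaining factors.
\end{proof}

Let $\mu_h$ be the measure $dx\otimes P$, and under it write $\Gamma=x+hK$. The following proposition is the main probabilistic estimate. Its constant depends only on $d$ and $\alpha$.

\begin{proposition}\label{two}
Let $H$ be a closed half-space, $u,w\in\partial H$, $\rho>0$ and $S\ge0$. Put $\mathcal E=\{\Gamma\subset H,\ \|b\|>S\}$. Then
\begin{equation}\label{onept}
\mu_h\big(\mathcal E,\ \Gamma\cap B(u,\rho)\ne\emptyset\big)\le C\rho^d(1+S)^{-d-2\alpha}.
\end{equation}
If $0<\ell\le|u-w|$, then
\begin{multline}\label{twopt}
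\mu_h\big(\mathcal E,\ |z-y|>\ell\text{ for some }z\in\Gamma\cap B(u,\rho),\ y\in\Gamma\cap B(w,\rho)\big)\\
\le C\rho^{2d}\ell^{-d}(1+S)^{-d-2\alpha}.
\end{multline}
\end{proposition}

\begin{proof}
For an integer $n\ge1$ let $\mu^{(n)}=\int\B^n_{x,x}\,dx$. Let $T\ge0$, and let $\mathcal A$ be the set of loops that stay in $H$ and visit $B(u,1)$, $B(w,1)$ and a point at distance greater than $T$ from $u$. With $v=w-u$, we claim that
\begin{equation}\label{core}
\mu^{(n)}(\mathcal A)\le C(1+|v|)^{-d}\,n^{-d/\alpha}\,(1+Tn^{-1/\alpha})^{-d-2\alpha}.
\end{equation}
We also claim that for $n=1$ this holds with $H=\R^d$ and arbitrary $u,w$.

Call a point \emph{far} if its distance from $u$ exceeds $T-1$. Give a chain $u=x_0,x_1,\dots,x_m=w$ the weight $\prod_jp_1(x_j-x_{j-1})\,dx_1\cdots dx_{m-1}$. Let $q_m$ be the total weight of the chains with all vertices in $H$, and let $q_m^*$ be the weight of those among them that have a far vertex. We first show that
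\begin{equation}\label{chain}
\mu^{(n)}(\mathcal A)\le Cn\sum_{N=n+2}^{n+3}\ \sum_{m=1}^{N-1}q_m^*q_{N-m}.
\end{equation}

Cut the loop into $n$ steps of unit duration, and mark a visit to $B(u,1)$ and a visit to $B(w,1)$. If no position at an integer time is far, we use a third mark. The loop then visits $B(z,1)$ for a set of far points $z\in H$ whose volume is at least half that of a unit ball. So we mark a visit to $B(z,1)$ and integrate over the far points $z\in H$.

By cyclic invariance we may put the mark of $u$ in the first step, at the cost of a factor $n$. Sum over the steps and the order of the other marks. Apply Lemma \ref{step} to each step that contains marks, and bound every other step by its total mass. This produces closed chains in $H$ with $n+2$ or $n+3$ edges, which pass through $u$ and $w$ and have a far vertex. Different placements of the marks give different positions of $w$ or $z$ in the chain, counted from $u$. When $z$ is present, it is the only far vertex apart from possibly $w$ and $u$, so no chain is counted twice. Splitting at $u$ and $w$ gives \eqref{chain}.

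Now permute the increments of a chain from $u$ to $w$ cyclically. This preserves its weight. Since $u,w\in\partial H$, for almost every chain only one of the $m$ shifts stays in $H$, namely the one that starts at the vertex with smallest inward coordinate. If a chain has a far vertex, each of its shifts has a vertex at distance greater than $(T-1)/3$ from $u$. Therefore
\begin{equation}\label{cyc}
q_m\le\frac{p_m(v)}m,\qquad q_m^*\le\frac1m\,\B^m_{u,w}\Big(\sup_s|X_s-u|>\frac{T-1}3\Big).
\end{equation}
If $n=1$, then $m\le3$, and \eqref{cyc} holds up to a factor $3$ for $H=\R^d$ as well.

By \eqref{pt} and \eqref{cyc}, $\sum_{m\ge1}q_m\le C(1+|v|)^{-d}$. We distinguish three cases.
\begin{itemize}
\item Let $T\le24n^{1/\alpha}$. Use $q_m^*\le q_m$. One of $m$ and $N-m$ is at least $n/2$, and the corresponding factor is at most $Cn^{-1-d/\alpha}$.
\item Let $T>24n^{1/\alpha}$ and $|v|\le T/12$. By \eqref{tail}, $q_m^*\le CnT^{-d-2\alpha}$.
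\item Let $T>24n^{1/\alpha}$ and $|v|>T/12$. Then $q_m^*\le q_m\le C|v|^{-d-\alpha}$, and \eqref{chain} is at most $Cn^2|v|^{-2d-2\alpha}$.
\end{itemize}
In each case \eqref{core} follows.

To deduce the proposition we may take $h=1$ by scaling. A loop with $\|b\|>S$ has a point at distance greater than $S/2$ from any given point. If $\rho\le1$, let $n=\lfloor\rho^{-\alpha}\rfloor$ and dilate by $n^{1/\alpha}\asymp1/\rho$. This carries $\mu^{(1)}=C_1\mu_1$ to $\mu^{(n)}$, and \eqref{core} gives \eqref{twopt} and, with $w=u$, \eqref{onept}. If $\rho>1$, cover each ball by $C\rho^d$ unit balls and use \eqref{core} with $n=1$ and $H=\R^d$. For \eqref{twopt}, only pairs of centers at distance at least $\ell-2$ matter.
\end{proof}

We turn to the geometry. Choose finitely many nonnegative $\zeta_i\in C_c^\infty(\R^d)$ with $\sum_i\zeta_i=1$ near $\partial D$, such that
\[
D=\{x_d>f_i(x')\}\quad\text{in a neighborhood of }\supp\zeta_i
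\]
in suitable orthonormal coordinates $x=(x',x_d)$. We take $f_i$ to be a local graph function multiplied by a smooth cutoff supported inside its chart. Thus $f_i$ is compactly supported and Lipschitz on $\R^{d-1}$. Let $L\ge1$ be a common Lipschitz constant. With $F=\sum_i|\widehat{\nabla f_i}|^2$, put
\begin{align*}
e(r)&=\int(1\wedge r|\xi|)^2F\,d\xi,&\beta(r)&=\int\Big(r|\xi|\wedge\frac1{r|\xi|}\Big)^2F\,d\xi,\\
\Theta(r)&=\int(1\wedge r|\xi|)F\,d\xi,&\gamma(r)&=\int\Big(r|\xi|\wedge\frac1{r|\xi|}\Big)F\,d\xi,
\end{align*}
and $\eps(r)=\sqrt{e(r)\beta(r)}$. For $0<r\le1$ and $\lambda\ge1$, the definitions give
\begin{equation}\label{elem}
\begin{gathered}
cr^2\le\beta\le\eps\le e\le\Theta\le e+\gamma,\qquad\beta\le\gamma\le\Theta,\qquad\gamma\ge cr,\\
e(\lambda r)\le\lambda^2e(r),\qquad\Theta(\lambda r)\le\lambda\Theta(r),\qquad\gamma(\lambda r)\le\lambda\gamma(r).
\end{gathered}
\end{equation}
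By Plancherel's theorem,
\[
e(r)\asymp\sum_ir^{1-d}\iint_{|x'-y'|<r}|\nabla f_i(x')-\nabla f_i(y')|^2\,dx'dy'.
\]
Hence $\omega\le Ce\le C(\omega+r^2)$, where the term $r^2$ comes from the cutoffs. Also $\omega(r)\ge cr^2$. To see this, choose a chart in which $\nu$ is not constant, and split a translation of fixed size into about $1/r$ equal parts. Since $\Theta(r)\asymp r\int_r^\infty e(\rho)\rho^{-2}d\rho$, we obtain
\begin{equation}\label{equiv}
e(r)\asymp\omega(r)\quad(r\le1),\qquad\Theta(r)\asymp r\int_r^1\frac{\omega(\rho)}{\rho^2}\,d\rho\quad(r\le1/2).
\end{equation}

Fix a smooth even probability density $\phi$ supported in the unit ball of $\R^{d-1}$, and let $\phi_r=r^{1-d}\phi(\cdot/r)$. In one chart, dropping the index $i$, put
\[
f_r=f*\phi_r,\qquad a=a_r=\nabla f_r,\qquad W(a)=\sqrt{1+|a|^2},\qquad N=\frac{(a,-1)}{W(a)}.
\]
We regard $N$ as a unit vector field on $\R^d$ that does not depend on $x_d$. Let $V\subset\R^{d-1}$ be a fixed large ball and
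\[
\eta(x')=r\one_V(x')+\sup_{|y'-x'|\le2r}\ \sum_{j=1}^3r^j|\nabla^ja(y')|.
\]
Then $\eta\le C$. Sobolev's inequality on balls of radius $3r$ and Plancherel's theorem give
\begin{equation}\label{L2}
\|\eta\|_2^2\le C\beta(r),\qquad\|f-f_r\|_2^2\le Cr^2\beta(r),\qquad\|\nabla f-a\|_2^2\le Ce(r).
\end{equation}
Finally, put
\[
\cT(r)=\sum_i\int_{\partial D}\zeta_i|N_i-\nu|^2d\sigma,\qquad M_r=\sum_i\int_{\partial D}\zeta_i\dv N_i\,d\sigma.
\]

\begin{lemma}\label{geom}
For small $r$ the following hold.

\textup{(a)} $c\,e(r)-C\beta(r)\le\cT(r)\le Ce(r)$.

\textup{(b)} $r|M_r|\le C(\gamma(r)+\eps(r))$.

\textup{(c)} If $\nu\in H^{1/2}(\partial D)$, then $M(D)=\lim_{r\to0}M_r$ exists, and
\[
|M_r-M(D)|\le C\int_0^re(\rho)\rho^{-2}d\rho.
\]

\textup{(d)} If $d=2$, then $|M_r-2\pi\chi(D)|\le Ce(r)/r$.
\end{lemma}

\begin{proof}
(a) The upper bound follows from \eqref{L2}. If $x,y\in\partial D$, $|x-y|<r$ and $\zeta(x)\ne0$, then
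\[
\zeta(x)|\nu(x)-\nu(y)|^2\le3\zeta(x)|\nu-N|^2(x)+C\eta(x')^2+3(\zeta(y)+Cr)|\nu-N|^2(y).
\]
Integrating and summing gives $\omega(r)\le C(\cT(r)+\beta(r)+re(r))$. The last term is absorbed for small $r$.

(b) Put $n(a)=a/W(a)$ and $g(x')=\zeta(x',f(x'))$. The function $g$ is Lipschitz with compact support. The contribution of the chart to $M_r$ is
\[
\int g\,W(\nabla f)\dv n(a)\,dx'.
\]
By \eqref{L2}, replacing $W(\nabla f)$ by $W(a)$ costs at most $C\eps(r)/r$. Let $[\,\cdot\,]$ be the Gagliardo $H^{1/2}$ seminorm. The new integral is bounded by
\[
C[gW(a)]\,[n(a)]\le C(1+[a]^2)\le C\gamma(r)/r.
\]

(c) Let $r/2\le r'\le r$. In $\int gW(\nabla f)\dv(n(a_r)-n(a_{r'}))\,dx'$, replace $W(\nabla f)$ by $W(a_r)$ and integrate by parts. We have $\|\nabla(gW(a_r))\|_2\le C\sqrt{e(r)}/r$ and $\|a_r-a_{r'}\|_2\le C\sqrt{e(r)}$. Hence $|M_r-M_{r'}|\le Ce(r)/r$. Now sum over dyadic scales.

(d) After the replacement made in (b), the integral is $\int g\,(\arctan a)'\,dx'$. It differs from $-\int g'\arctan f'\,dx'$ by at most $C\sqrt{e(r)}\le Ce(r)/r$. It remains to see that
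\[
-\sum_i\int g_i'\arctan f_i'\,dx'=2\pi\chi(D).
\]
For a polygonal domain the left side is the sum of the signed exterior angles, so the identity holds. In general, inscribe polygons $D_j$ in $\partial D$ with mesh tending to zero. Near $\supp\zeta_i$ they are bounded by piecewise linear interpolants of $f_i$, whose derivatives converge to $f_i'$ boundedly and almost everywhere. Since $\chi(D_j)=\chi(D)$ for large $j$, the identity passes to the limit.
\end{proof}

For a $C^{1,1}$ domain, $\dv N_i$ converges boundedly and almost everywhere to the sum of the principal curvatures, so $M(D)$ has its usual meaning. In general, Theorem \ref{main}(ii) shows that $M(D)$ does not depend on the choices made above.

\section{Proof of main result}

Let $\Lambda$ be a large constant and $r_*$ a small one, both depending on $D$. We sort the loops by size. For $k\ge0$ put
\[
r_k=2^{k+1}\Lambda h,\qquad\pi_k=2^{-k(d+2\alpha)},
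\]
and let $E_0=\{\|b\|\le1\}$ and $E_k=\{2^{k-1}<\|b\|\le2^k\}$ for $k\ge1$. Then $P(E_k)\le C\pi_k$.

\begin{proposition}\label{expand}
For small $t$,
\begin{multline*}
R_D(t)=\sum_{r_k\le r_*}\Big(\frac{C_1h}2E[Y_1;E_k]\,\cT(r_k)+\frac{C_1h^2}{2\pi}E[A;E_k]\,M_{r_k}\\
+O\big(\pi_kr_k\eps(r_k)\big)\Big)+O(h^{d+2\alpha}),
\end{multline*}
with constants independent of $k$ and $t$.
\end{proposition}

We first derive Theorem \ref{main} from this expansion.

\begin{proof}[Proof of Theorem \ref{main}]
We have $hE[Y_1;E_k]\le C\pi_kr_k$ and $h^2E[A;E_k]\le C\pi_kr_k^2$. By Lemma \ref{geom}(a), (b) and \eqref{elem}, the $k$-th term is at most
\[
C\pi_kr_k\Theta(r_k)\le C4^k\pi_k\,h\Theta(h)
\]
in absolute value. Since $d+2\alpha>2$, we get $|R_D(t)|\le Ch\Theta(h)$. By \eqref{equiv} this is (i).

For any constant $M$, the bound $h^2E[A;\|b\|>c/h]\le Ch^{d+2\alpha}$ and the proposition give
\begin{equation}\label{third}
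|R_D(t)-C_3Mh^2|\le C\sum_{r_k\le r_*}\pi_k\big(r_ke(r_k)+r_k^2|M_{r_k}-M|\big)+Ch^{d+2\alpha}.
\end{equation}
Take $M=M(D)$. By Lemma \ref{geom}(c), the expression in parentheses is at most $Cr_k^2\int_0^{r_k}e(\rho)\rho^{-2}d\rho$. Moreover,
\[
\sum_{r_k\ge\rho}\pi_kr_k^2\le Ch^2(1\wedge h/\rho)^{d+2\alpha-2}.
\]
This proves the inequality in (ii), whose right side also dominates $h^{d+2\alpha}$. That side is $o(h^2)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
By \eqref{loop} and \eqref{const},
\begin{equation}\label{Rloss}
R_D(t)=C_1E\big[hY_1\sigma(\partial D)-\mathcal L\big],\qquad\mathcal L=|D|-|\{x:x+hK\subset D\}|.
\end{equation}
Since $0\le\mathcal L\le|D|$, the events $E_k$ with $r_k>r_*$ contribute $O(h^{d+2\alpha})$.

Fix $k$ with $r=r_k\le r_*$. Let $\theta$ be uniformly distributed in $B(0,2^kh)$ and independent of $b$. Put $\tilde K=hK+\theta$ and $\tilde Y=hY+\theta$. On $E_k$ we have $\tilde K\subset\overline{B(0,r/\Lambda)}$. Translating $hK$ does not change $\mathcal L$, so
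\[
\mathcal L=\sum_i\int\zeta_i(x)\big(\one_D(x)-\one\{x+\tilde K\subset D\}\big)\,dx.
\]
In the $i$-th chart, with $N$ taken at scale $r$, let $v(x)$ be the point $y\in\tilde K$ that maximizes $N(x)\cdot y$. Then $E[\mathcal L;E_k]=\sum_i(I_i+J_i)$, where, dropping the index,
\begin{align*}
I&=\int\zeta(x)\,E\big[\one_D(x)-\one_D(x+v(x));E_k\big]\,dx,\\
J&=\int\zeta(x)\,P\big(x+v(x)\in D,\ x+\tilde K\not\subset D,\ E_k\big)\,dx.
\end{align*}

\medskip
\noindent\emph{The term $I$.} Choose orthogonal matrices $\mathcal O(a)$ that depend smoothly on $a\in\R^{d-1}$ and satisfy $\mathcal O(a)e_1=(a,-1)/W(a)$. Only the law of $v(x)$ for each fixed $x$ enters $I$. By rotation invariance we may therefore take
\[
v(x)=\mathcal O(a(x'))\tilde Y.
\]
Fix the value of $\tilde Y$. Then $v$ is a smooth field that does not depend on $x_d$. It satisfies $|v|\le r/\Lambda$ and
\[
|\nabla^jv(y)|\le C\Lambda^{-1}r^{1-j}\eta(x')\qquad(j=1,2,3,\quad|y'-x'|\le2r).
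\]
Choose $\Lambda$ so large that $|\nabla v|\le1/2$. For $0\le s\le1$, the map $\Phi_s(x)=x+sv(x)$ is then a diffeomorphism that commutes with vertical translations.

For $\psi\in C_c^\infty$ let $\psi^s=(\psi/\det\nabla\Phi_s)\circ\Phi_s^{-1}$ be its push-forward as a density. Summing over repeated indices, we have $\partial_s\psi^s=-\partial_j(\psi v_j)^s$. The divergence theorem and Taylor's formula give
\begin{align*}
\int\zeta\,(\one_D-\one_D\circ\Phi_1)\,dx&=\int_0^1\!\int_{\partial D}\nu_j(\zeta v_j)^s\,d\sigma\,ds\\
&=\int_{\partial D}\Big(\zeta\,v\cdot\nu-\frac12\nu_j\partial_l(\zeta v_jv_l)\Big)d\sigma\\
&\qquad+\int_0^1\frac{(1-s)^2}2\int_{\partial D}\nu_j\partial_lU_{jl}\,d\sigma\,ds,
\end{align*}
where $U_{jl}=\partial_m(\zeta v_jv_lv_m)^s$.

We show that the last integral is $O(r\eps(r))$. The derivative $\partial_d$ acts on $U$ by replacing $\zeta$ with $\partial_d\zeta$. Also $r\le\eta$ on the support of $U$. The bounds on $v$ therefore give
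\[
|U|+|\partial_dU|+r|\nabla U|\le Cr^2\eta.
\]
Write $\nu\,d\sigma=(\nabla f,-1)\,dx'$. Replacing $\nabla f$ here by $a$ costs at most $Cr\int|\nabla f-a|\,\eta\le Cr\eps(r)$. The terms with $l=d$ are at most $Cr^2\int_V\eta\le Cr\|\eta\|_2^2$. For $l<d$ we use
\[
(\partial_lU)(x',f(x'))=\partial_l\big[U(x',f(x'))\big]-\partial_lf(x')\,(\partial_dU)(x',f(x')).
\]
The second term is bounded like those with $l=d$. In the first we integrate by parts, which gives at most $C\int|\nabla a|\,r^2\eta\le Cr\|\eta\|_2^2$. By \eqref{L2}, all these errors are $O(r\eps(r))$.

Now take the expectation on $E_k$. The law of $\tilde Y$ is invariant under orthogonal maps that fix $e_1$, and $\theta$ is isotropic. By \eqref{const},
\[
E[v;E_k]=m_1N,\qquad E[v_jv_l;E_k]=m_0\delta_{jl}+m_2N_jN_l,
\]
where
\[
m_1=hE[Y_1;E_k],\qquad m_2=\pi^{-1}h^2E[A;E_k].
\]
The number $m_0$ is the same in all charts, and $m_2\le C\pi_kr^2$. Since $|N|=1$, we have $N\cdot\nu=1-\frac12|N-\nu|^2$ and $N_j\partial_lN_j=0$. The second identity gives
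\[
\nu_j\partial_l(\zeta N_jN_l)=\nu\cdot\nabla\zeta+\zeta\dv N+O\big(|N-\nu|\,\eta/r\big).
\]
The terms $\nu\cdot\nabla\zeta_i$ add up to zero on $\partial D$. By \eqref{L2} we conclude that
\begin{equation}\label{I}
\sum_iI_i=m_1\big(\sigma(\partial D)-\tfrac12\cT(r)\big)-\tfrac12m_2M_r+O\big(\pi_kr\eps(r)\big).
\end{equation}

\medskip
\noindent\emph{The term $J$.} Fix $x'$ and put
\[
\Pi(y)=y_d-a(x')\cdot y',\qquad G(y')=f(y')-a(x')\cdot y'.
\]
The function $G$ is $2L$-Lipschitz, and locally $D=\{\Pi(y)>G(y')\}$. The point $x+v(x)$ minimizes $\Pi$ on $x+\tilde K$. Call a compact set $\Gamma$ \emph{bad} if it projects into $B(x',r)\subset\R^{d-1}$ and contains
\begin{itemize}
\item a minimizer $z$ of $\Pi$ on $\Gamma$ with $\Pi(z)>G(z')$, and
\item a point $y$ with $\Pi(y)\le G(y')$.
\end{itemize}
Averaging over $\theta$ and integrating in $x_d$, we get
\begin{equation}\label{J1}
J\le C\int r^{1-d}\mu_h(\Gamma\text{ is bad},\ E_k)\,dx'.
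\end{equation}

Let $\Gamma$ be bad. Then $G(z')<\Pi(z)\le\Pi(y)\le G(y')$, so $\delta_0=G(y')-G(z')$ satisfies $0<\delta_0\le2L|y'-z'|$. Take any $u',w'$ within distance $\delta_0/(8L)$ of $z'$ and $y'$ respectively. They lie in $B'=B(x',2r)$. With $\delta=G(w')-G(u')$ we have
\[
\delta_0/2\le\delta\le3\delta_0/2,\qquad|z-y|>|u'-w'|/2.
\]
Moreover $\Gamma$ lies in the half-space $H=\{\Pi\ge G(u')-\delta\}$, and $\Pi(z),\Pi(y)\le G(u')+2\delta$. Let $u,w$ be the points of $\partial H$ that project to $u',w'$. It follows that $|z-u|<4\delta$ and $|y-w|<4\delta$.

Thus $\Gamma$ belongs to the event in \eqref{twopt} with $\rho=4\delta$ and $\ell=|u'-w'|/2$. For fixed $x'$, this event depends only on $(u',w')$. The pairs $(u',w')$ just considered have measure $c\delta_0^{2d-2}$. We may therefore bound the indicator of the bad sets by the integral, over the pairs with $\delta>0$, of $C\delta^{2-2d}$ times the indicator of this event. Proposition \ref{two} gives
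\[
\mu_h(\Gamma\text{ is bad},\ E_k)\le C\pi_k\iint_{B'\times B'}\frac{|G(u')-G(w')|^2}{|u'-w'|^d}\,du'dw'.
\]
Split the integral at $|u'-w'|=\lambda$. For any constant $G_0$ it is at most
\[
C\lambda\|\nabla G\|^2_{L^2(B')}+C\lambda^{-1}\|G-G_0\|^2_{L^2(B')}.
\]
Optimizing in $\lambda$ gives the bound $C\|\nabla G\|_{L^2(B')}\|G-G_0\|_{L^2(B')}$. With $G_0=f_r(x')-a(x')\cdot x'$ we have, on $B'$,
\[
|G-G_0|\le|f-f_r|+Cr\eta(x'),\qquad|\nabla G|\le|\nabla f-a|+C\eta(x').
\]
Now \eqref{J1}, the Cauchy--Schwarz inequality and \eqref{L2} give $0\le J\le C\pi_kr\eps(r)$. Together with \eqref{I} and \eqref{Rloss}, this proves the proposition.
\end{proof}

\section{Proof of the converse results}

We begin with a lower bound that holds in every dimension: for small $t$,
\begin{equation}\label{lower}
R_D(t)\ge c\,h\,\Theta(h)-C\,h\,\gamma(h).
\end{equation}
Indeed, the terms containing $\cT$ in Proposition \ref{expand} are nonnegative, and $E[Y_1;E_0]>0$. By Lemma \ref{geom}(a), the one with $k=0$ is at least $ch\,e(h)-Ch\gamma(h)$. By Lemma \ref{geom}(b) and \eqref{elem}, the terms not containing $\cT$ add up in absolute value to at most
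\[
C\sum_k\pi_kr_k\sqrt{\Theta(r_k)\gamma(r_k)}+Ch^{d+2\alpha}\le Ch\sqrt{\Theta(h)\gamma(h)}.
\]
Since $e\ge\Theta-\gamma$, Young's inequality gives \eqref{lower}.

\begin{proof}[Proof of Theorem \ref{conv}]
(a) Assume \eqref{P}. By \eqref{lower} and the boundedness of $\Theta$,
\[
\Theta(h)\le C_0\gamma(h)+Ch^{2s}\qquad(h>0),
\]
where $C_0$ does not depend on $s$. Comparing integrands gives $\sum_{j=1}^n\gamma(2^jh)\le4\Theta(2^nh)$. Fix an integer $n\ge8C_0$. Since $\Theta$ is increasing,
\[
\Theta(h)\le\frac1n\sum_{j=1}^n\Theta(2^jh)\le\frac12\Theta(2^nh)+Ch^{2s}.
\]
If $s<s_0=1/(2n)$, iteration gives $\Theta(h)\le Ch^{2s}$, and \eqref{G} follows. The other implication is Theorem \ref{main}(i).

\medskip
(b) Take a smooth domain whose boundary has a flat piece. Replace that piece by the graph of $\sum_{j\ge j_0}g_j$, where $j_0$ is large and
\[
g_j(x')=\psi(x')\,k_j^{-1-s}\cos(k_jx_1),\qquad k_j=2^{j!},\qquad0\ne\psi\in C_c^\infty.
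\]
The series is lacunary, so the new domain is $C^{1,s}$. Choose the charts so that only one of them sees $\supp\psi$.

The square roots of $\Theta(h)$ and $\gamma(h)$ are seminorms in the functions $f_i$. Smooth functions contribute $O(h)$ to $\Theta$ and $\gamma$. For $g_j$ alone,
\[
\Theta(h)\le Ck_j^{-2s}(1\wedge hk_j),\qquad\gamma(h)\le Ck_j^{-2s}\big(hk_j\wedge(hk_j)^{-1}\big),
\]
and $\Theta(h)\ge ck_j^{-2s}$ if $hk_j\ge1$. Fix $\lambda\ge1$, let $h=\lambda/k_j$, and let $j\to\infty$. Since $0<s<1/2$, all summands other than $g_j$ together contribute $o(k_j^{-s})$ to the two seminorms. By \eqref{lower},
\[
R_D(t)\ge hk_j^{-2s}\big(c-C/\lambda-o(1)\big).
\]
It remains to take $\lambda$ large.

\medskip
(c) Let $H=\{x_d\ge0\}$. Let $D_0\subset H$ be a bounded smooth domain that agrees with the interior of $H$ near $[0,1]^{d-1}\times\{0\}$. Let $\varphi$ be a nonzero, smooth, radially nonincreasing function on $\R^{d-1}$, supported in the unit ball, with $0\le\varphi\le1$. Put
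\[
Q=\{|x'|\le1,\ 0\le x_d\le\varphi(x')\}.
\]
Removing $Q$ from $H$ increases the surface area by some $\sigma_Q>0$. It changes the total mean curvature by
\[
M_Q=\int W(\nabla\varphi)\dv n(\nabla\varphi)\,dx'=c_d\int_0^1(\varphi'-\arctan\varphi')\,\rho^{d-3}d\rho,
\]
where $\varphi'$ is the radial derivative. Since $d\ge3$, we have $c_d>0$, and so $M_Q<0$. By scaling, we can define a function $g$ by
\begin{equation}\label{bump}
\ell^dg(h/\ell)=C_1\ell^d|Q|+C_2\sigma_Q\ell^{d-1}h-C_1\mu_h(\Gamma\subset H,\ \Gamma\cap\ell Q\ne\emptyset).
\end{equation}
Each of the three terms on the right is monotone in $\ell$. By \eqref{onept}, the last is $O(\ell^d)$. Hence $g(\tau)=C_2\sigma_Q\tau+O(1)$, uniformly in $\tau>0$.

Remove a single small translate of $\ell Q$ from the flat part of $D_0$. By \eqref{loop} and \eqref{onept}, this changes $R_{D_0}(t)$ by $\ell^dg(h/\ell)+O(h^{d+2\alpha})$. Both domains are smooth, so Theorem \ref{main}(ii) gives $g(\tau)\sim C_3M_Q\tau^2$ as $\tau\to0$. Consequently the function
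\[
\mathcal I(s)=\int_0^\infty g(\tau)\,\tau^{-2-2s}d\tau
\]
is continuous on $(0,1/2)$, tends to $+\infty$ as $s\to0$, and tends to $-\infty$ as $s\to1/2$. Fix $s$ with $\mathcal I(s)=0$.

Put $\kappa=d-1-2s$ and $\ell_j=j^{-1/\kappa}$. Choose $0<\delta<1/3$ with $(1-\delta)(d-1)>\kappa$. Then $\sum_j\ell_j^{(1-\delta)(d-1)}<\infty$. So for large $j_0$ we can pack dyadic cubes of suitable sizes into $[0,1]^{d-1}$ and obtain points $u_j\in[0,1]^{d-1}\times\{0\}$, $j\ge j_0$, for which the balls $B(u_j,\ell_j^{1-\delta})$ are disjoint. The domain
\[
D=D_0\setminus\bigcup_{j\ge j_0}(u_j+\ell_jQ)
\]
is Lipschitz. There are about $r^{-\kappa}$ indices with $r/8\le\ell_j\le r/4$, and each contributes at least $cr^{d-1}$ to $\omega(r)$. Thus
\begin{equation}\label{rough}
\omega(r)\ge cr^{2s}.
\end{equation}

Suppose a loop in $H$ meets the $j$-th bump and satisfies $h\|b\|\le\ell_j^{1-\delta}/4$. Then it stays in $B(u_j,\ell_j^{1-\delta})$. So it lies in $\overline{D_0}$ and meets no other bump. Bounding the other loops by \eqref{onept}, we get
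\[
R_D(t)-R_{D_0}(t)=\sum_{j\ge j_0}\ell_j^dg(h/\ell_j)+O\Big(\sum_j\ell_j^d\big(1\wedge h\ell_j^{\delta-1}\big)^{d+2\alpha}\Big).
\]
The sum of $\ell_j^d$ over $\ell\le\ell_j\le2\ell$ is $O(\ell^{1+2s})$, so the error is $O(h^{(1+2s)/(1-\delta)})$.

Compare the main sum with the corresponding integral over all real $j>0$. That integral equals $\kappa h^{1+2s}\mathcal I(s)=0$. In the range $\ell_j>h^{3/4}$, the bound $|g(\tau)|\le C\tau^2$ shows that the sum and the integral are both $O(h^{1+2s+(1-2s)/4})$. In the range $\ell_j\le h^{3/4}$, the three monotone terms in \eqref{bump} are $O(h^2)$, so the sum and the integral differ by $O(h^2)$.

Finally, $R_{D_0}(t)=O(h^2)$. Hence $R_D(t)=O(h^{1+2s'})$ for some $s'\in(s,1/2)$. By \eqref{rough}, condition \eqref{G} fails for the exponent $s'$.
\end{proof}

For the planar theorem we use Blaschke's kinematic formula \cite[Chapter 7]{Sa}, \cite[Section 5.1]{SW}. Let $dg=dx\,d\vartheta$, $0\le\vartheta<2\pi$, be the invariant measure on the rigid motions of $\R^2$. If $P_1,P_2$ are finite unions of compact convex sets, then
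\begin{equation}\label{kin}
\int\chi(P_1\cap gP_2)\,dg=2\pi\big(|P_1|\chi(P_2)+\chi(P_1)|P_2|\big)+\per(P_1)\per(P_2).
\end{equation}
Here $\per$ is the additive extension of the perimeter, so a segment is counted twice.

\begin{lemma}\label{gain}
Let $d=2$. There are $r_D,c>0$ with the following property. Let $K_0$ be a compact set of diameter at most $r_D$ whose convex hull $\hat K$ has interior points. Then
\[
\frac1{2\pi}\int\one\{gK_0\subset D\}\,dg\ge|D|-\frac{\sigma(\partial D)\per(\hat K)}{2\pi}+\chi(D)|\hat K|.
\]
If $\partial\hat K$ contains a segment $\Sigma$ of length $l$ with $\dist(\Sigma,K_0)>(L+1)l$, then $c\,l\,\omega(l)$ may be added to the right side.
\end{lemma}

\begin{proof}
First let $D$ be one of the inscribed polygons from the proof of Lemma \ref{geom}(d). The constants below do not depend on which one. Additivity gives
\[
1-\chi(g\hat K\setminus D)=\chi(g\hat K\cap\overline D)-\chi(g\hat K\cap\partial D).
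\]
Apply \eqref{kin} to $\overline D$ and to $\partial D$. It shows that the two sides of the asserted inequality differ by $\frac1{2\pi}\int\mathcal N(g)\,dg$, where
\[
\mathcal N(g)=\chi(g\hat K\setminus D)-\one\{gK_0\not\subset D\}.
\]

If $g\hat K$ meets $\partial D$, it lies in one chart. Let $f_0$ be the convex function whose graph is its lower boundary. The components of $g\hat K\setminus D$ are contractible and correspond to the components of $\{f_0\le f\}$. Hence $\mathcal N\ge0$, which is also clear when $g\hat K$ misses $\partial D$.

Suppose further that $g\Sigma$ is part of the lower boundary and crosses $\partial D$ transversally in $n>0$ points. Let $g\Sigma\setminus D$ have $n_1$ components that contain an endpoint of $g\Sigma$, and $n_0$ other components. Then $n=2n_0+n_1$ and $n_1\le2$. These components lie in distinct components of $g\hat K\setminus D$. Each of the $n_0$ inner ones lies in a component that is within distance $(L+1)l$ of $g\Sigma$, and that component misses $gK_0$. Therefore
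\[
\mathcal N(g)\ge n_0+(n_1-1)_+=\lfloor n/2\rfloor.
\]

Parametrize these positions by the left endpoint $(x_1,x_2)$ of $g\Sigma$ and its slope $m$, and keep only $|m|\le L$. Then $dg\ge c\,dx_1dx_2dm$. The projection of $g\Sigma$ contains $I=[x_1,x_1+l']$, where $l'=l/\sqrt{1+L^2}$. Count the crossings over $I$, which are the solutions $y\in I$ of $f(y)-m(y-x_1)=x_2$. Their number has integral $\int_I|f'-m|$ with respect to $x_2$, and it is odd on a set of measure $|\int_I(f'-m)|$. Hence
\begin{align*}
\int\lfloor n/2\rfloor\,dx_2&\ge\min\Big(\int_I(f'-m)_+,\ \int_I(m-f')_+\Big)\\
&\ge\frac1{l'}\iint_{I\times I}(f'(y)-m)_+\wedge(m-f'(z))_+\,dy\,dz.
\end{align*}
The integral of the last expression over $|m|\le L$ is $\frac1{4l'}\iint_{I\times I}(f'(y)-f'(z))_+^2\,dy\,dz$. Integrating in $x_1$ and averaging over the charts, we obtain
\[
\int\mathcal N\,dg\ge c\sum_i\iint_{|y-z|<l'/2}|f_i'(y)-f_i'(z)|^2\,dy\,dz,
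\]
where $y$ ranges over the points with $(y,f_i(y))$ near $\supp\zeta_i$.

Now let the mesh of the polygons tend to zero. The areas, the perimeters and the last integrals converge. The upper limit of the left side of the inequality is at most $\frac1{2\pi}\int\one\{gK_0\subset\overline D\}\,dg$, and $\overline D$ may be replaced by $D$ as in \eqref{loop}. The limit of the last sum is at least $c\,l\,\omega(l'/2)$, and $\omega(l'/2)\ge c\,\omega(l)$ by \eqref{elem} and \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Take $M=2\pi\chi(D)$ in \eqref{third}. By Lemma \ref{geom}(d), the right side is at most $C\sum_{r_k\le r_*}\pi_kr_ke(r_k)+Ch^{2+2\alpha}\le C\Omega(h)$. This is the upper bound.

For the lower bound, apply Lemma \ref{gain} to $K_0=hK$ on the event $\{2h\|b\|\le r_D\}$. The hull of $K$ almost surely has interior points, because $(b_{1/3},b_{2/3})$ has a density. By Cauchy's formula, its mean perimeter on this event is at most $2\pi E[Y_1]$. Using \eqref{loop}, rotation invariance and \eqref{tail}, we get
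\begin{equation}\label{pl}
R_D(t)-2\pi C_3\chi(D)h^2\ge c\,E\big[l\,\omega(l);\ 2h\|b\|\le r_D\big]-Ch^{2+2\alpha}.
\end{equation}
Here $l$ is the length of an admissible segment for $hK$, which we choose next. We put $l=0$ when none is chosen.

For large $S$ let $B_1=B(0,S/10)$ and $B_2=B(Se_1,S/10)$. Let $F_S$ be the event that $b$ stays in $B_1\cup B_2$ and visits $B_2$. The L\'evy density between the two balls is at least $cS^{-2-\alpha}$. Keep only the paths that make one jump from $B_1$ to $B_2$. The Ikeda--Watanabe formula \cite[Section 2]{BK} then gives, for $z\in B(Se_1,S/20)$,
\begin{align*}
p_{B_1\cup B_2}(\tfrac12,0,z)&\ge cS^{-2-\alpha}\int_0^{1/2}P^0(\tau_{B_1}>s)\,P^z(\tau_{B_2}>\tfrac12-s)\,ds\\
&\ge cS^{-2-\alpha}.
\end{align*}
Squaring and integrating over $z$ yields $P(F_S)\ge cS^{-2-2\alpha}$.

On $F_S$, the boundary of the hull of $K$ crosses the line $x_1=S/2$ at a point whose distance from $K$ is at least $2S/5$. All extreme points of the hull lie in $K$, so the boundary is straight within that distance of the crossing point. Thus we can take $l=chS$ on $F_S$. The events $F_S$ with $S=4^j$ are disjoint. Summing over $C\le4^j\le r_D/(3h)$ and using \eqref{elem} and \eqref{equiv}, we see that the expectation in \eqref{pl} is at least
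\[
c\sum_j4^{-j(2+2\alpha)}\,4^jh\,\omega(4^jh)\ge c\,\Omega(h).
\]
This proves the lower bound.

The last two assertions follow because $\Omega(h)\ge ch\,\omega(h)$, because $\omega(r)=O(r^{2s})$ gives $\Omega(h)=O(h^{1+2s})$ for $s\le1/2$, and because $\omega(r)=o(r)$ gives $\Omega(h)=o(h^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. Armstrong, \emph{On the trace of unimodal L\'evy processes on Lipschitz domains}, arXiv:1710.00994.

\bibitem{BK} R. Ba\~nuelos and T. Kulczycki, \emph{Trace estimates for stable processes}, Probab. Theory Related Fields 142 (2008), 313--338.

\bibitem{BKS} R. Ba\~nuelos, T. Kulczycki and B. Siudeja, \emph{On the traces of symmetric stable processes on Lipschitz domains}, arXiv:0903.1198; J. Funct. Anal. 257 (2009), 3329--3352.

\bibitem{vdB} M. van den Berg, \emph{On the asymptotics of the heat equation and bounds on traces associated with the Dirichlet Laplacian}, J. Funct. Anal. 71 (1987), 279--293.

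\bibitem{BG1} R. M. Blumenthal and R. K. Getoor, \emph{The asymptotic distribution of the eigenvalues for a class of Markov operators}, Pacific J. Math. 9 (1959), 399--408.

\bibitem{BG2} R. M. Blumenthal and R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. 95 (1960), 263--273.

\bibitem{BS} K. Bogdan and B. Siudeja, \emph{Trace estimates for unimodal L\'evy processes}, J. Evol. Equ. 16 (2016), 857--876.

\bibitem{Br} R. M. Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math. Soc. 339 (1993), 889--900.

\bibitem{FG} R. L. Frank and L. Geisinger, \emph{Refined semiclassical asymptotics for fractional powers of the Laplace operator}, J. Reine Angew. Math. 712 (2016), 1--37.

\bibitem{FL} R. L. Frank and S. Larson, \emph{On the error in the two-term Weyl formula for the Dirichlet Laplacian}, J. Math. Phys. 61 (2020), 043504.

\bibitem{Go} A. Goldman, \emph{Le spectre de certaines mosa\"iques poissoniennes du plan et l'enveloppe convexe du pont brownien}, Probab. Theory Related Fields 105 (1996), 57--83.

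\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), 1--23.

\bibitem{KR} M. Kiderlen and J. Rataj, \emph{Dilation volumes of sets of finite perimeter}, arXiv:1708.09191.

\bibitem{MS} H. P. McKean and I. M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geom. 1 (1967), 43--69.

\bibitem{PS} H. Park and R. Song, \emph{Trace estimates for relativistic stable processes}, Potential Anal. 41 (2014), 1273--1291.

\bibitem{Sa} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{SZ} H. F. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier 66 (2016), 455--475.

\bibitem{Sp} F. Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. 82 (1956), 323--339.

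\end{thebibliography}
\end{document}
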